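\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Multiplication by Sections and Koszul Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that $\dim K_{p,q}(B,dA+P)$ is eventually a polynomial in $d$ when $A$ is ample. Multiplication by sections makes the direct sum of these groups over $d$ a finitely generated module over a polynomial ring, so their dimensions form a Hilbert function. The argument treats all $q$ at once, and applies to any coherent sheaf $B$ on a projective scheme over any field.
\end{abstract}

\section{Introduction}

Green's Koszul cohomology groups $K_{p,q}(B,L)$ \cite{Green} record the syzygies of a sheaf $B$ on a projective variety with respect to a line bundle $L$. Ein and Lazarsfeld \cite{EL} studied these groups along a sequence $L=dA+P$ with $A$ ample, and asked whether the vanishing of a fixed $K_{p,q}$ is eventually independent of $d$. Yang \cite[Theorems 1.1 and 4.1]{Yang} showed that its dimension is in fact eventually polynomial, for $B$ locally free on a smooth projective variety in characteristic zero. We give a simpler proof, which also removes these restrictions.

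\begin{theorem}
\label{main}
Let $X$ be a projective scheme over a field, $B$ a coherent sheaf on $X$, and $A$ and $P$ line bundles on $X$. Suppose that $A$ is ample or globally generated. Then for each $p$ and $q$, the function $d\mapsto\dim K_{p,q}(B,dA+P)$ agrees with a polynomial for all large $d$.
\end{theorem}

The proof in \cite{Yang} first expresses Koszul cohomology through the invariant cohomology of $S_n$-equivariant sheaves on a union of diagonals in $X\times X^n$. This rests on a resolution of the structure sheaf of that union, whose exactness is supplied by Scala \cite[Appendix A]{Scala}. The cases $q\geq2$, $q=0$ and $q=1$ are then handled separately, by Serre vanishing, descent to the symmetric product, and a four-term exact sequence.

We use none of these steps. Instead, we compare the Koszul complexes for different values of $d$. A section $a$ of $mA$ maps the complex for $d$ to the complex for $d+m$ by
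$$v_1\wedge\cdots\wedge v_p\otimes b\longmapsto av_1\wedge\cdots\wedge av_p\otimes a^qb.$$
These operators commute. If $mA$ is globally generated, then for any $p+1$ points some section $a$ vanishes at none of them, and this implies that $\bigoplus_d K_{p,q}(B,dA+P)$ is finitely generated under finitely many of the operators. Applying this to two consecutive values of $m$ gives the theorem. The only inputs are textbook facts about global sections and Hilbert series.

The closest earlier idea is due to Sam. In \cite{Sam1} he studies all Veronese subrings of a standard graded algebra simultaneously, using factorwise multiplication of tensors. Our operators are of this kind, namely multiplication by $a\otimes\cdots\otimes a$. In \cite[Remark 3.4]{Sam2} he shows, in characteristic zero, that the Tor groups of these subrings (and of their secant rings) in a fixed bidegree form a finitely generated functor of $d$. This is a form of Theorem \ref{finite} below for $A$ very ample and $B=P=\mathcal O_X$. He derives it from a noetherianity theorem for modules over a category, proved by Gr\"obner methods and symmetrization, whereas we need only the Hilbert basis theorem. The use of Cartesian powers of $X$ to study syzygies goes back to Green \cite{Green2}, and our line bundle $H$ is a pullback of the bundle called $D_{mA}$ in \cite{Yang}. For curves, Ein and Lazarsfeld \cite[Theorem C]{gonality} prove that $\dim K_{p,1}$ is eventually polynomial and also find its degree. We do not determine the degree, nor do we recover Yang's sheaf-theoretic description of the groups.

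Section 2 recalls the Koszul complex and states the standard facts we use. Section 3 constructs the operators and proves finite generation. Section 4 deduces Theorem \ref{main}.

\section{Koszul Cohomology}

Let $X$ be a projective scheme over a field $k$, let $B$ be a coherent sheaf, and let $L$ be a line bundle. We write tensor products with line bundles on $X$ additively, so that $B+qL$ means $B\otimes L^{\otimes q}$. The space $M=\bigoplus_{q\geq0}H^0(B+qL)$ is a graded module over $S=\operatorname{Sym}^\bullet H^0(L)$, and, as in \cite{Yang}, we set
$$K_{p,q}(B,L)=\operatorname{Tor}^S_p(M,k)_{p+q}.$$
Put
$$C_{p,q}(L)=\wedge^pH^0(L)\otimes H^0(B+qL)$$
for $p,q\geq0$, and $C_{p,q}(L)=0$ otherwise. Computing Tor with the Koszul resolution of $k$ identifies $K_{p,q}(B,L)$ with the cohomology of
\begin{equation}
\label{koszul}
C_{p+1,q-1}(L)\xrightarrow{\ \partial\ }C_{p,q}(L)\xrightarrow{\ \partial\ }C_{p-1,q+1}(L),
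\end{equation}
where
$$\partial(v_1\wedge\cdots\wedge v_p\otimes b)=\sum_{i=1}^p(-1)^{i-1}\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_p\otimes v_ib;$$
see \cite[\S1]{Green}. Extending the ground field tensors this complex with the larger field, and preserves ampleness and global generation. We therefore assume from now on that $k$ is algebraically closed.

We will use three standard facts.

\begin{enumerate}
\item[(A)] \emph{K\"unneth formula} \cite[Tag 0BED]{Stacks}. If $F$ and $F'$ are coherent sheaves on projective $k$-schemes $Y$ and $Y'$, the natural map $H^0(F)\otimes H^0(F')\to H^0(Y\times Y',F\boxtimes F')$ is an isomorphism.

\item[(B)] \emph{Serre's finiteness theorem.} Let $F$ be a coherent sheaf on a projective $k$-scheme $Y$, and let $s_0,\ldots,s_N$ be sections of a line bundle $H$ with no common zero. Then $\bigoplus_{e\geq0}H^0(F\otimes H^{\otimes e})$ is a finitely generated $k[z_0,\ldots,z_N]$-module, where $z_i$ acts as multiplication by $s_i$.

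\item[(C)] \emph{Hilbert--Serre theorem} \cite[Theorem 11.1]{AM}. If $E=\bigoplus_{d\geq0}E_d$ is a finitely generated graded module over $k[z_0,\ldots,z_N]$, with each $z_i$ of degree $m\geq1$, then $(1-t^m)^{N+1}\sum_d(\dim E_d)\,t^d$ is a polynomial in $t$.
\end{enumerate}

Fact (B) is usually stated for $Y=\mathbb P^N$ and $H=\mathcal O(1)$, as in \cite[Tag 01YS]{Stacks}. To get the form above, let $f\colon Y\to\mathbb P^N$ be the morphism defined by the $s_i$. The sheaf $f_*F$ is coherent \cite[Corollary II.5.20]{Hartshorne}, and $H^0(F\otimes H^{\otimes e})=H^0((f_*F)(e))$ by the projection formula. In particular, $H$ need not be ample.

\section{Multiplication by Sections}

Let $A$ and $P$ be line bundles on $X$, and put $L_d=dA+P$. For $m\geq1$ and $a\in H^0(mA)$, define linear maps
$$T_a\colon C_{p,q}(L_d)\to C_{p,q}(L_{d+m}),\qquad v_1\wedge\cdots\wedge v_p\otimes b\longmapsto av_1\wedge\cdots\wedge av_p\otimes a^qb,$$
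with the convention $a^0=1$.

\begin{lemma}
\label{commute}
The maps $T_a$ commute with one another and with $\partial$.
\end{lemma}
\begin{proof}
We have $T_aT_{a'}=T_{aa'}=T_{a'}T_a$. Since $(av_i)(a^qb)=a^{q+1}(v_ib)$, both $\partial T_a$ and $T_a\partial$ send $v_1\wedge\cdots\wedge v_p\otimes b$ to
\[
\sum_{i=1}^p(-1)^{i-1}\,av_1\wedge\cdots\wedge\widehat{av_i}\wedge\cdots\wedge av_p\otimes a^{q+1}v_ib.\qedhere
\]
\end{proof}

Given sections $a_0,\ldots,a_N\in H^0(mA)$, let $R=k[z_0,\ldots,z_N]$ with $\deg z_i=m$, and let $z_i$ act as $T_{a_i}$. By the lemma, the direct sum of the complexes \eqref{koszul} for $L=L_d$, $d\geq0$, is a complex of $R$-modules graded by $d$. Its cohomology $\bigoplus_{d\geq0}K_{p,q}(B,L_d)$ is thus a graded $R$-module. Since $T_a$ is not linear in $a$, we cannot simply take the $a_i$ to be a basis of $H^0(mA)$; they are chosen in the next proof.

\begin{theorem}
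\label{finite}
Fix $p,q\geq0$, and suppose that $mA$ is globally generated. Then there are sections $a_0,\ldots,a_N\in H^0(mA)$ for which $\bigoplus_{d\geq0}K_{p,q}(B,L_d)$ is a finitely generated $R$-module.
\end{theorem}
\begin{proof}
On $Y=X^{p+1}$, consider the line bundle and the coherent sheaves
$$H=(mA)^{\boxtimes p}\boxtimes(qmA),\qquad F_d=L_d^{\boxtimes p}\boxtimes(B+qL_d),$$
so that $F_d\otimes H=F_{d+m}$. Each $a\in H^0(mA)$ gives a section $s_a=a^{\boxtimes p}\boxtimes a^q$ of $H$.

Let $y=(x_1,\ldots,x_{p+1})$ be a closed point of $Y$. The sections of $mA$ vanishing at $x_j$ form a proper subspace of $H^0(mA)$. As $k$ is infinite, some $a$ lies outside all $p+1$ of these subspaces, and then $s_a(y)\neq0$. The open sets $\{s_a\neq0\}$ therefore cover $Y$. By quasi-compactness, we can choose $a_0,\ldots,a_N$ so that $s_{a_0},\ldots,s_{a_N}$ have no common zero.

Now (B), applied to $F_0,\ldots,F_{m-1}$, shows that
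$$\bigoplus_{d\geq0}H^0(F_d)=\bigoplus_{r=0}^{m-1}\ \bigoplus_{e\geq0}H^0(F_r\otimes H^{\otimes e})$$
is a finitely generated $R$-module, with $z_i$ acting as $s_{a_i}$. By (A), we have
$$H^0(F_d)=H^0(L_d)^{\otimes p}\otimes H^0(B+qL_d),$$
and multiplication by $s_a$ sends $v_1\otimes\cdots\otimes v_p\otimes b$ to $av_1\otimes\cdots\otimes av_p\otimes a^qb$. Passing from tensor powers to exterior powers thus gives a surjection of $R$-modules
$$\bigoplus_{d\geq0}H^0(F_d)\longrightarrow\bigoplus_{d\geq0}C_{p,q}(L_d).$$
Hence the target is finitely generated. Since $R$ is noetherian, so is its subquotient $\bigoplus_{d\geq0}K_{p,q}(B,L_d)$.
\end{proof}

\section{Polynomiality of $\dim K_{p,q}(B,L_d)$}

A single value of $m$ gives polynomiality on each residue class modulo $m$. We remove the dependence on the residue class by using two values.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $p,q\geq0$, as the groups vanish otherwise. Put
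$$h(t)=\sum_{d\geq0}\dim K_{p,q}(B,L_d)\,t^d.$$
Since $A$ is ample or globally generated, there is an $m\geq1$ such that $mA$ and $(m+1)A$ are both globally generated. By Theorem \ref{finite} and (C), there are integers $u,v\geq1$ such that
$$(1-t^m)^u\,h(t)\qquad\text{and}\qquad(1-t^{m+1})^v\,h(t)$$
are polynomials. So $h$ is a rational function, and any pole $\zeta\in\mathbb C$ satisfies $\zeta^m=\zeta^{m+1}=1$, which forces $\zeta=1$. We can therefore write $h(t)=g(t)/(1-t)^{c+1}$ with $c\geq0$ and $g(t)=\sum_jg_jt^j$ a polynomial. For $d\geq\deg g$, comparing coefficients gives
$$\dim K_{p,q}(B,L_d)=\sum_jg_j\binom{d-j+c}{c},$$
which is a polynomial in $d$.
\end{proof}

One globally generated multiple of $A$ would not be enough. For example, let $A$ be a line bundle of order two on an elliptic curve, and take $B=A$ and $P=\mathcal O_X$. Then $H^0(B)=0$, so $K_{0,1}(B,L_d)=H^0((d+1)A)$, whose dimension alternates between $0$ and $1$.

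Finally, in the situation of Theorem \ref{main}, the group $K_{p,q}(B,L_d)$ is either zero for all large $d$ or nonzero for all large $d$. This is Yang's answer to the first part of \cite[Problem 7.2]{EL}, which thus holds for coherent sheaves on projective schemes in every characteristic.

\end{document}
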